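\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand\E{\mathcal E}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Cc{\mathcal C}
\newcommand\Oc{\mathcal O}
\newcommand\Aa{\mathbb A}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\Pp{\mathbb P}
\newcommand\cc{\mathfrak c}
\newcommand\gd{\mathrm{gd}}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Non-emptiness of Severi varieties]{Non-emptiness of Severi varieties of nodal curves on projective threefolds and in higher dimension}
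\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq3$, $\E$ a vector bundle of rank $n-1$ and $L$ an ample line bundle on $X$. Let $\V_\delta(\E\otimes L^{\otimes k})$ be the Severi variety of sections whose zero-loci are irreducible curves with exactly $\delta$ nodes, and let $p_a(k)$ be the arithmetic genus of these curves. We prove that there is a constant $c$ such that, for all large $k$, this Severi variety is non-empty for every $0\leq\delta\leq p_a(k)-ck^{n-1}$. Equivalently, every geometric genus between a fixed multiple of the degree and the arithmetic genus occurs. The exponent $n-1$ is optimal in general. It follows that the maximal number of nodes is asymptotically $n!/2$ times the number allowed by the count of parameters; on a threefold it is three times as large. We also show that $\Pp^3$ contains irreducible, rational, nodal complete intersections of every type.
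\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Severi \cite{Sev}, irreducible plane curves of a given degree with $\delta$ nodes exist for every $\delta$ between zero and the arithmetic genus. In the plane the nodes impose independent conditions. On other surfaces one usually looks for {\em regular} families, i.e.\ smooth families of the expected codimension $\delta$, and then $\delta$ is bounded by the dimension of the linear system (see e.g.\ \cite{CC}).

For curves in $\Pp^3$, Ballico and Chiantini \cite{BC} replaced the linear system by the space of sections of a rank-two vector bundle, and introduced the Severi variety $\V_\delta$ of sections with $\delta$-nodal zero-locus. Flamini \cite{F1,F2} developed this theory on an arbitrary smooth projective threefold. He described the tangent spaces to $\V_\delta(\E\otimes L^{\otimes k})$ by means of the ruled fourfold $\Pp(\E)$. For $\E$ globally generated and $L$ very ample he proved regularity when $\delta\leq k+1$; for nodes in very general position he obtained bounds which are cubic in $k$. More recently Chiantini \cite{Ch} has discussed the subject as an interpolation problem in higher codimension.

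The question which precedes regularity is {\em for which $\delta$ these varieties are non-empty}. In \cite{F1,F2} non-emptiness is a standing assumption, together with $\delta<h^0(\E\otimes L^{\otimes k})$. No method which imposes nodes independently can go beyond this last bound. On a threefold, however,
$$h^0(\E\otimes L^{\otimes k})\sim \tfrac13L^3k^3,\qquad p_a(k)\sim L^3k^3,$$
where $p_a(k)$ is the arithmetic genus of the zero-loci. Thus, for two thirds of the values of $\delta$ allowed by the genus, the count of parameters predicts that $\V_\delta$ is empty. We prove that this prediction fails for almost all such values, for every variety and every bundle.

\vskip8pt
\noindent{\bf Theorem} (see Theorem \ref{thm:main})
{\em Let $X$ be a smooth projective variety of dimension $n\geq3$, $\E$ a vector bundle of rank $n-1$ and $L$ an ample line bundle on $X$. There are constants $c$ and $k_0$ such that
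$$\V_\delta(\E\otimes L^{\otimes k})\neq\emptyset\qquad\text{for all } k\geq k_0\text{ and all }\ 0\leq\delta\leq p_a(k)-ck^{n-1}.$$}

Here $p_a(k)$ has order $k^n$, while the degree of the curves has order $k^{n-1}$. So Severi's existence theorem holds on every $X$, up to an error which is linear in the degree. In general such an error is necessary. If $X$ is algebraically hyperbolic, or if it maps onto a curve of genus at least two, then the maximal number of nodes lies between $p_a(k)-c_1k^{n-1}$ and $p_a(k)-c_2k^{n-1}$ for two positive constants $c_1,c_2$. In all cases it is asymptotic to $\frac{n!}{2}h^0(\E\otimes L^{\otimes k})$ (see Corollary \ref{cor:max}). The analogous question on the maximal number of nodes of a {\em surface} in a threefold is Problem 4.2 in \cite{CG}.

We do not determine which genera below $ck^{n-1}$ occur; this depends on $X$. For split bundles on $\Pp^3$ we do find the exact maximum of $\delta$.

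\vskip8pt
\noindent{\bf Theorem} (see Theorem \ref{thm:rational})
{\em For all positive integers $d_1,d_2$, there is an irreducible complete intersection curve of type $(d_1,d_2)$ in $\Pp^3$ which is rational and has only nodes as singularities.}
\vskip8pt

The proof of the first theorem has three parts. First, outside codimension two we write $\E$ as the direct image of a line bundle $\xi$ on a spectral cover $Y\to X$, so that a section of $\E\otimes L^{\otimes k}$ becomes a single divisor on $Y$. This idea goes back to Schwarzenberger \cite{Sch} and to Beauville, Narasimhan and Ramanan \cite{BNR}. Second, we take this divisor to be the pull-back of a hypersurface derived from the resultant, whose double locus is almost as large as possible. The zero-locus of the section is then irreducible and nodal, and we count its nodes by using Flamini's correspondence between nodes and singular points of a divisor in $\Pp(\E)$. Third, we must reach {\em every} value of $\delta$, although our nodes need not be independently smoothable. To this end we build $Y$ from a cycle of bundle maps, which gives it many divisor classes. These allow us to adjust the digits of $\delta$ in base $k$ separately. The last few nodes are imposed at separate points, a device also used in \cite{CFZ} to fill intervals of genera.

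The paper has six sections. Section \ref{S:1} fixes the notation and treats small values of $\delta$. The spectral cover is constructed in Section \ref{S:2} and the hypersurfaces in Section \ref{S:3}. In Section \ref{S:4} we combine them to produce nodal sections. Section \ref{S:5} contains the proof of the main theorem and of its sharpness, and Section \ref{S:6} deals with rational complete intersections in $\Pp^3$.

\section{Notation and Preliminaries}\label{S:1}

We work over $\CC$. Throughout, $X$ is a smooth, irreducible, projective variety of dimension $n\geq3$, $\E$ is a vector bundle of rank $r:=n-1$, $L$ is an ample line bundle and $\E(k):=\E\otimes L^{\otimes k}$. The bundle $\Pp(\E)$ parametrizes rank-one quotients. Line bundles and their first Chern classes are often written additively. Constants implied by $O(\cdot)$ depend only on $(X,\E,L)$ and on auxiliary choices made once and for all.

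\begin{definition}
The {\em Severi variety} $\V_\delta(\E(k))\subset\Pp(H^0(\E(k))^\vee)$ is the locus of classes $[s]$ of sections whose zero-scheme $V(s)$ is a reduced and irreducible curve with $\delta$ nodes and no other singularities.
\end{definition}

For large $k$ we have $L\cdot c_r(\E(k))=L^nk^{n-1}+O(k^{n-2})>0$, so every section vanishes somewhere; we always take $k$ this large. By adjunction, $2p_a(k)-2=(K_X+c_1(\E(k)))\cdot c_r(\E(k))$. Hence, putting $Q:=rL^n/2$,
\begin{equation}\label{eq:pa}
p_a(k)=Qk^n+O(k^{n-1}),\qquad h^0(\E(k))=\frac{2Q}{n!}k^n+O(k^{n-1}).
\end{equation}

For $n=3$ the next lemma is contained in Theorem 3.4 of \cite{F1}.

\begin{lemma}\label{lem:flamini}
Assume that $V(s)$ is a nodal curve, and let $\tilde s$ be the section of $\Oc_{\Pp(\E)}(1)\otimes L^{\otimes k}$ corresponding to $s$. Then the scheme $\{\tilde s=d\tilde s=0\}$ is reduced and consists of one point over each node $x$, namely the cokernel of $ds(x)$.
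\end{lemma}
\begin{proof}
A point of this scheme lies over a zero $x$ of $s$ and annihilates the image of $ds(x)$. So $x$ is a node. In suitable analytic coordinates and frames $s=(x_1x_2,x_3,\dots,x_n)$, and near the point in question $\tilde s=x_1x_2+T_3x_3+\dots+T_nx_n$, a non-degenerate quadratic form.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $U\subset X$ be a dense open set, $B$ a finite-dimensional vector space and $\Cc\subset U\times B$ a closed subscheme which dominates $B$. Assume that, outside a subset of codimension at least $n+1$ in $U\times B$, the scheme $\Cc$ is given in suitable local analytic coordinates either by $x_1=\dots=x_r=0$ or by $x_1x_2=x_3=\dots=x_n=0$. Then the general fibre $\Cc_\varphi$, $\varphi\in B$, is a nodal curve, whose nodes are its points of the second type. If moreover
$$\Cc^{(2)}:=\{(x,x',\varphi)\mid x\neq x',\ x,x'\in\Cc_\varphi\}$$
is irreducible, so is the general $\Cc_\varphi$.
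\end{lemma}
\begin{proof}
The exceptional subset does not dominate $B$. By generic smoothness, the loci of points of the two types are smooth over $B$ along $\Cc_\varphi$. The second one has dimension $\dim B$, so it is \'etale over $B$ there, and $x_1,\dots,x_n$ restrict to coordinates on $U\times\{\varphi\}$. If the general $\Cc_\varphi$ were reducible, the pairs of points on the same component and the pairs on different components would sweep out different components of $\Cc^{(2)}$.
\end{proof}

\begin{definition}
A finite set $\Sigma\subset X$ is {\em $e$-separated} if, for each $x\in X$, some section of $L^{\otimes e}$ vanishes on $\Sigma\setminus\{x\}$ but not at $x$.
\end{definition}

\begin{lemma}\label{lem:sep}
For each $\delta\geq0$, every dense open subset of $X$ contains an $e$-separated set of $\delta$ points with $e=O(\delta^{1/n})$.
\end{lemma}
\begin{proof}
The empty set is $0$-separated. Fix $b_0$ such that $L^{\otimes j}$ is very ample and has no higher cohomology for $j\geq b_0$. For $t\geq b_0$, let $\Theta$ be the intersection of $n$ general members of $|tL|$. It consists of $t^nL^n$ reduced points of the given open set. Put $e=nt+b_0$. The sheaf $\mathcal I_\Theta\otimes L^{\otimes e}$ is globally generated and, by the Koszul complex, its $H^1$ vanishes. Thus $\Theta$ is $e$-separated, and so are all its subsets.
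\end{proof}

\begin{proposition}\label{prop:small}
There is $\kappa>0$ such that $\V_\delta(\E(k))\neq\emptyset$ for $k\gg0$ and $0\leq\delta\leq\kappa k^n$.
\end{proposition}
\begin{proof}
For $\kappa$ small we can choose an $e$-separated set $\Sigma$ of $\delta$ points with $e\leq k/4$. Let $B$ be the space of sections $s$ such that, at each $x\in\Sigma$, $s(x)=0$ and $ds(x)$ takes values in a fixed hyperplane. For $k\gg0$ the sections of $\E(k-2e)$ separate pairs of points and $2$-jets. Multiply them by squares of separating sections of $L^{\otimes e}$. This shows that the members of $B$ take arbitrary values at any two points outside $\Sigma$, and that their $2$-jets at a point of $\Sigma$ are subject only to the stated conditions. So the general member has a node at each point of $\Sigma$ and, by Lemma \ref{lem:fibre}, its zero-locus is smooth and irreducible outside $\Sigma$.
\end{proof}

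\section{A spectral cover and its line bundles}\label{S:2}

Put $q=n+1$ and
$$\E_0=\E,\qquad \E_i=\bigoplus_{j=1}^rL^{\otimes(-a_{ij})}\ \ (1\leq i\leq n),\qquad \E_q=\E(-a).$$
We choose the vectors $a_i=(a_{i1},\dots,a_{ir})\in\ZZ^r$ one after the other, and then the integer $a>0$, so that:
\begin{itemize}
\item each bundle $\E_i^\vee\otimes\E_{i-1}$, $1\leq i\leq q$, is globally generated;
\item the $n=r+1$ points $(e_1(a_i),\dots,e_r(a_i))\in\QQ^r$ are affinely independent, where the $e_l$ are the elementary symmetric functions.
\end{itemize}
This is possible because the integral vectors with large entries are Zariski dense and $(e_1,\dots,e_r)$ is a dominant map. Fix general morphisms $\theta_i:\E_i\to\E_{i-1}$, and put $\theta=\theta_1\circ\dots\circ\theta_q:\E(-a)\to\E$.

On $\mathcal P=\Pp(\E_0)\times_X\dots\times_X\Pp(\E_n)$ we have the tautological sequences $0\to\K_i\to\E_i\to\xi_i\to0$, where we set $\K_q=\K_0(-a)$ and $\xi_q=\xi_0(-a)$. Define
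$$Y:=\{\theta_i(\K_i)\subset\K_{i-1}\ \text{for}\ 1\leq i\leq q\}\subset\mathcal P,$$
with projections $\rho:Y\to X$ and $\pi:Y\to\Pp(\E)$. Write $H=\rho^*L$, $\xi=\xi_0$ and $\K=\K_0$. On $Y$ the $\theta_i$ induce maps $\lambda_i:\xi_i\to\xi_{i-1}$, whose product is a section $\lambda$ of $aH$.

\begin{definition}
Let $\nu(x)$ be the number of distinct eigenvalues of $\theta(x)$. The point $x\in X$ is {\em good} if $\theta(x)$ is cyclic (i.e.\ it has one Jordan block for each eigenvalue) and at most one of the $\theta_i(x)$ is singular. Otherwise it is {\em bad}. We denote by $X^\gd$ the open set of good points, and put $Y^\gd=\rho^{-1}(X^\gd)$ and $X^\circ=\{x\in X^\gd\mid\nu(x)=r\}$.
\end{definition}

\begin{proposition}\label{prop:cover}
\begin{itemize}
\item[(i)] $Y$ is smooth of pure dimension $n$, and the values of $\lambda$ on $\rho^{-1}(x)$ are exactly the eigenvalues of $\theta(x)$.
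\item[(ii)] The good points with $\nu(x)=\nu$ have codimension at least $r-\nu$ in $X$. The bad ones have codimension at least $r-\nu+2$.
\item[(iii)] $Y\setminus Y^\gd$ has codimension at least two in $Y$.
\item[(iv)] Over $X^\gd$, the section $\lambda$ identifies $Y$ with the hypersurface $\det(\lambda-\theta)=0$ in the total space of $L^{\otimes a}$, and $\E\to\rho_*\xi$ is an isomorphism. Moreover $\pi$ embeds $Y^\gd$ in $\Pp(\E)$ with conormal bundle $\K(-\xi-aH)$, and the natural map from this bundle to $\Omega^1_{\Pp(\E)/X}=\K(-\xi)$ is $\pm(\theta-\lambda)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) $Y$ is the zero-scheme of a section of $\bigoplus_i\K_i^\vee\otimes\xi_{i-1}$, which is general in a generating space of sections. The rank of this bundle is $q(r-1)=\dim\mathcal P-n$. This gives the first assertion.

Let $Y_0\subset\Pp(\E)$ be the zero-scheme of the map $\K(-a)\to\xi$ induced by $\theta$. Its points are the eigencovectors $\ell$ of the $\theta(x)$, so it suffices to show that $\pi(Y)=Y_0$. Given $\ell$, put $\K_i=\ker(\ell\theta_1\cdots\theta_i)$ as long as this covector is non-zero. If it first vanishes for $i=i_0$, choose hyperplanes $\K_{q-1},\dots,\K_{i_0}$ in decreasing order with $\K_{i-1}\supset\theta_i(\K_i)$. The condition on $\theta_{i_0}$ is automatic, so we get a point of $Y$ over $\ell$.

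(ii) By global generation it suffices to prove the same estimates in the space of $q$-tuples of $r\times r$ matrices. Such a tuple is a representation of the cyclic quiver with $q$ vertices. It splits canonically as $V'\oplus V''$, where $V'$ is nilpotent of dimension $(\mu,\dots,\mu)$ and all arrows of $V''$ are invertible. The splittings depend on $2q\mu(r-\mu)$ parameters. Hence the codimension of each locus is the sum of the corresponding codimensions for $V'$ and for $V''$.

For $V''$ the product of the arrows is a smooth map. The matrices of size $r-\mu$ with $\nu''$ distinct eigenvalues have codimension $r-\mu-\nu''$. The non-cyclic ones have codimension at least two more, since their centralizers have dimension at least $r-\mu+2$. This settles the case $\mu=0$.

Let $\mu>0$, so that $\nu=\nu''+1$. A nilpotent representation is a direct sum of strings (graded Jordan blocks), so there are finitely many orbits. The orbit of $V'$ has codimension $\dim\End(V')$, because the group and the space of representations have the same dimension. A generator of a longest string $S\subset V'$ can be sent to any vector of $V'$ at the same vertex, so $\dim\Hom(S,V')=\mu$. Thus the codimension is at least $\mu$, and at least $\mu+1$ if $V'\neq S$. If $V'=S$, then exactly one arrow is singular and the product of the arrows has a single Jordan block. Altogether the codimension is at least $r-\nu+1$, and at least $r-\nu+2$ for bad tuples.

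(iii) A given point of $\mathcal P$ lies in $Y$ if and only if, in adapted bases, all the $\theta_i(x)$ preserve a fixed hyperplane $K\subset\CC^r$. It suffices to see that the bad tuples have codimension at least two among these. This is clear for tuples with two singular members. On the remaining tuples the product map to the space of matrices preserving $K$ is smooth. Such a matrix $\theta$, acting as $\lambda$ on $\CC^r/K$, is cyclic as soon as $\theta|_K$ is cyclic and $\theta-\lambda:\CC^r\to K$ is onto. Each of these two conditions fails in codimension at least two.

(iv) Locally on $X^\gd$ all the $\theta_i$ but one are invertible. So all the $\K_i$ are determined by $\K_0$, and $\pi:Y\to Y_0$ is an isomorphism there. Since $\theta$ is cyclic, locally $\E\cong\Oc_X[T]/(\det(T-\theta))$, with $\theta$ acting as $T$. The scheme $Y_0$ of rank-one quotient modules is then the spectrum of this algebra, and $\rho_*\xi=\E$. The last assertion follows by differentiating the equations of $Y_0$ along the fibres of $\Pp(\E)$.
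\end{proof}

In particular $Y^\gd\to X^\gd$ is finite and flat of degree $r$ with curvilinear fibres, and it is \'etale over $X^\circ$. The nodes will be counted by the class
$$\cc:=c_{n-2}\bigl(\K\otimes H^{\otimes(k-a)}\bigr).$$
Its product with a fixed class of codimension two is a polynomial in $k$ of degree at most $n-2$, and
\begin{equation}\label{eq:Hc}
H^2\cdot\cc=2Qk^{n-2}+O(k^{n-3}).
\end{equation}
The following lemma is the reason for factoring $\theta$.

\begin{lemma}\label{lem:span}
The polynomials $f_i(k)=H\cdot(\xi_0-\xi_i)\cdot\cc$, $1\leq i\leq n$, span over $\QQ$ the space of polynomials of degree at most $n-2$.
\end{lemma}
\begin{proof}
Let $Z\subset\Pp(\E)$ be the zero-scheme of the map $\E_i\to\xi$ induced by $\theta_1\cdots\theta_i$. Then $Z\subset Y_0$, and $\pi^{-1}(Z)$ is the divisor of $\lambda_1\cdots\lambda_i$, whose class is $\xi_0-\xi_i$. The surjection $Y\to Y_0$ is an isomorphism outside subsets of dimension at most $n-2$. Hence $Z$ has the expected dimension $n-1$, and
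$$\pi_*(\xi_0-\xi_i)=[Z]=\prod_{j=1}^r(\xi+a_{ij}L).$$
Therefore $f_i=h_0+\sum_{l=1}^re_l(a_i)h_l$, where
$$h_l(k)=\sum_{j=0}^{r-1}(k-a)^{r-1-j}\int_{\Pp(\E)}L^{l+r-j}\,\xi^{r-l}\,c_j(\K).$$
Let $l\geq1$. The integral vanishes for $j<l-1$, since then $l+r-j>n$. For $j=l-1$ it equals $(-1)^{l-1}L^n$, since $c(\K)=(1+\xi)^{-1}$ on a fibre. So $h_l$ has degree exactly $r-l$, and $h_1,\dots,h_r$ form a basis. By the choice of the $a_i$, they lie in the span of the differences $f_i-f_{i'}$.
\end{proof}

\section{Hypersurfaces with a large double locus}\label{S:3}

\begin{definition}
A reduced hypersurface in an affine space is {\em ordinary} if, outside a closed subset of codimension at least three in the affine space, it is locally either smooth or the transversal union of two smooth branches. Its {\em double locus} is the union of those components of its singular locus which have codimension two in the affine space.
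\end{definition}

When a torus acts linearly and $N$ is an invariant cycle of codimension two, $[N]$ denotes its equivariant class (or multidegree). It is a quadratic form in the weights.

Let $\alpha\geq2$ and $\FF=H^0(\Pp^1,\Oc(\alpha))\otimes\CC^2$. The resultant $\Res$ is an irreducible form of degree $2\alpha$ on $\FF$, which vanishes at $\omega$ exactly when $\omega$ has a zero. This hypersurface is the birational image of the smooth variety $\{(\omega,\tau)\mid\omega(\tau)=0\}$. A simple zero $\tau$ of $\omega$ gives a smooth branch with tangent hyperplane $\{\dot\omega\mid\dot\omega(\tau)\wedge\omega'(\tau)=0\}$, and different zeros give different hyperplanes. Having three zeros, or a multiple zero, is a condition of codimension at least three. So the hypersurface is ordinary, and its double locus $N_{\Res}$ consists of the $\omega$ which are divisible by a quadratic form. This is the cone over the birational image of $\Pp^2\times\Pp^{2\alpha-3}$ under a bilinear map without base points. Hence
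\begin{equation}\label{eq:degres}
\deg N_{\Res}=\binom{2\alpha-1}{2}=(\alpha-1)(2\alpha-1).
\end{equation}

Fix distinct $\tau_0,\dots,\tau_\alpha\in\CC$. Let $\Aa_0$ be the affine space with coordinates $u_l\in\CC$, $v_l\in\CC^2$, $0\leq l\leq\alpha$, and consider the map
$$\omega:\Aa_0\to\FF,\qquad \omega=\sum_lu_lv_l\prod_{j\neq l}(\tau-\tau_j).$$
Since $\omega(\tau_l)=0$ when $u_l=0$, we can define a polynomial $\Phi$ by
$$\Res(\omega)=u_0\cdots u_\alpha\,\Phi(u,v).$$
Let $M,P_0,\dots,P_\alpha$ be independent weights. Give $v_l$ the weight $P_l$ and $u_l$ the weight $U_l=M-P_l$. Then $\Phi$ has weight
\begin{equation}\label{eq:D}
D=2\alpha M-\sum_lU_l=(\alpha-1)M+\sum_lP_l.
\end{equation}

\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[(i)] $\Phi$ is irreducible, its restriction to each hyperplane $u_l=0$ is non-zero and reduced, and $\Delta_0=\{\Phi=0\}$ is ordinary.
\item[(ii)] The double locus $N_0$ of $\Delta_0$ satisfies
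$$2[N_0]=(D-M)(D-2M)+\sum_lP_l(M-P_l).$$
\item[(iii)] Let $l\geq1$. Then $\Phi$ vanishes on $\{v_l=0\}$. For any prescribed values of $u_0$ and $v_l$, the general point of $\Aa_0$ with these values is not in $\Sing\Delta_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) On $u_l=0$ write $\omega=(\tau-\tau_l)\bar\omega$. By the product formula for the resultant, the differential of $\Res$ at $\omega$ is $\dot\omega\mapsto\pm(\dot\omega(\tau_l)\wedge\bar\omega(\tau_l))\Res(\bar\omega)$. Hence, up to a non-zero constant,
\begin{equation}\label{eq:restr}
\Phi|_{u_l=0}=\Lambda_l\,\Phi^{(l)},\qquad \Lambda_l=\sum_{j\neq l}\frac{u_j\,(v_l\wedge v_j)}{\tau_l-\tau_j},
\end{equation}
where $\Phi^{(l)}$ is the analogue of $\Phi$ for $\alpha-1$, with the index $l$ omitted. For $\alpha=1$ this analogue is a non-zero multiple of $v_0\wedge v_1$. By induction, no $u_l$ divides $\Phi$. The open set $\{\prod u_l\neq0\}$ is isomorphic to $(\CC^*)^{\alpha+1}\times\FF$, and there $\Phi$ is $\Res$ up to a unit. So $\Phi$ is irreducible.

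The polynomial $\Lambda_l$ is irreducible, being linear in the $u_j$ with coprime coefficients. It involves $v_l$, whereas the irreducible polynomial $\Phi^{(l)}$ does not. So \eqref{eq:restr} is reduced, and $\Sing\Delta_0\cap\{u_l=0\}$ has codimension at least three in $\Aa_0$. Thus $\Delta_0$ is ordinary.

(ii) We claim that, as cycles,
\begin{equation}\label{eq:cycle}
\omega^*N_{\Res}=N_0+\sum_l\{u_l=\Phi^{(l)}=0\}+\sum_{l<j}\{u_l=u_j=0\}.
\end{equation}
This is clear where $\prod u_l\neq0$. On $u_l=0$, we have $\omega\in N_{\Res}$ if and only if $\Res(\bar\omega)=\Phi^{(l)}\prod_{j\neq l}u_j$ vanishes. So the supports agree.

Take a general point of a component contained in $\{u_l=0\}$. The polynomial $\Res(\bar\omega)$ is reduced, so $\bar\omega$ is a smooth point of the resultant hypersurface and has a single simple zero. Also $\Lambda_l\neq0$ at our point, so this zero is not $\tau_l$. Hence, near $\omega$, we have $\Res=R_1R_2$ and $N_{\Res}=\{R_1=R_2=0\}$. By \eqref{eq:restr}, the pull-back $u_l\cdot(\Phi\prod_{j\neq l}u_j)$ of $R_1R_2$ is a product of two members of a system of local coordinates. Up to units these must be the pull-backs of $R_1$ and $R_2$. So the multiplicity is one, and \eqref{eq:cycle} holds.

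Since $\Phi^{(l)}$ has weight $D-2M+U_l$, formulas \eqref{eq:degres} and \eqref{eq:cycle} give
$$[N_0]=(\alpha-1)(2\alpha-1)M^2-\sum_lU_l(D-2M+U_l)-\sum_{l<j}U_lU_j.$$
Substituting $2\alpha M=D+\sum U_l$, we get $2[N_0]=D^2-3DM+2M^2+\sum U_l(M-U_l)$.

(iii) If $v_l=0$ then $\omega(\tau_l)=0$, whence the first assertion. If the prescribed $u_0$ is non-zero, then $\omega$ is general among the forms with a given value at $\tau_l$. It has either no zero or only a simple zero at $\tau_l$, so $\Phi\neq0$ or $d\Phi\neq0$. If $u_0=0$, we use \eqref{eq:restr}: at our point $\Lambda_0\neq0$, and the preceding argument applies to $\Phi^{(0)}$.
\end{proof}

We now add components to the double locus. Let $I\subset\{2,\dots,\alpha\}$. For $l\in I$, substitute
$$v_l=z_l^2c_l+w_l^2d_l,\qquad z_l,w_l\in\CC,\quad c_l,d_l\in\CC^2,$$
where $z_l,w_l,c_l,d_l$ have weights $Z_l$, $W_l$, $P_l-2Z_l$, $P_l-2W_l$. This defines a surjection $\Aa\to\Aa_0$ from a new affine space. Let $\Psi$ be the pull-back of $\Phi$; it has weight $D$. Put $\Delta=\{\Psi=0\}\subset\Aa$.

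\begin{proposition}\label{prop:Psi}
\begin{itemize}
\item[(i)] $\Delta$ is irreducible and ordinary, and its double locus $N$ has class $[N]=[N_0]+\sum_{l\in I}Z_lW_l$.
\item[(ii)] $\Delta$ contains $\{v_1=0\}$ and is smooth at its general point.
\item[(iii)] Let $S\subset\Aa$ be an affine subspace obtained by giving arbitrary values to $u_0$ and to all the $d_l$. Then $S\not\subset\Delta$, and $S\cap\Sing\Delta$ has codimension at least two in $S$.
\end{itemize}
\end{proposition}
\begin{proof}
Outside the subspaces $\{z_l=w_l=0\}$, which have codimension two, the map $\Aa\to\Aa_0$ is smooth with irreducible fibres. So $\Delta$ is reduced and irreducible, and it is ordinary outside these subspaces. By Lemma \ref{lem:Phi} (iii), for $l\geq1$ we can write $\Phi=\langle\Lambda,v_l\rangle$, where $\Lambda$ is a polynomial covector which is non-zero at the general point of $\{v_l=0\}$. For $l=1$ this gives (ii).

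For $l\in I$, near the general point of $\{z_l=w_l=0\}$ we get
$$\Psi=\langle\Lambda,c_l\rangle z_l^2+\langle\Lambda,d_l\rangle w_l^2,$$
where both coefficients are units. So $\Delta$ has two transversal branches there. This point does not map to $N_0$. Hence $N$ is the sum of the pull-back of $N_0$ and of the subspaces $\{z_l=w_l=0\}$, which proves (i).

For (iii), note that $\Sing\Delta_0$ has codimension at least two in every hyperplane $u_0=\text{const}$. This follows from Lemma \ref{lem:Phi} (i) when the constant is zero, and from homogeneity otherwise. The open set $\{\prod z_l\neq0\}$ of $S$ is smooth over such a hyperplane, so (iii) holds on it. At the general point of $S\cap\{z_l=0\}$ the map $\Aa\to\Aa_0$ is smooth, and by Lemma \ref{lem:Phi} (iii) the image point is not in $\Sing\Delta_0$. So this divisor of $S$ is not contained in $\Sing\Delta$.
\end{proof}

\section{Construction of nodal sections of $\E(k)$}\label{S:4}

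We substitute sections of line bundles on $Y$ for the variables of $\Psi$. Fix an integer $b>0$ with the following properties.
\begin{itemize}
\item For $0\leq i\leq n$, the line bundle $A_i:=\xi_i+bH$ is globally generated on $Y$, and $bH-\xi_i$ is generated by its global sections at all points of $Y^\gd$.
\item For $j\geq b$, the sections of $jH$ restrict surjectively to each of the following: any set of points in one fibre of $\rho$ at which $\lambda$ takes distinct values; the union of any two scheme-theoretic fibres over $X^\gd$; the preimage of $\operatorname{Spec}(\Oc_X/\mathfrak m_x^3)$, for any $x\in X^\circ$.
\end{itemize}
The first property holds for large $b$ because $\xi_i$ is a quotient of $\rho^*\E_i$ and $\rho$ is finite over $X^\gd$. For the second, use the sections $\sum_{i<r}h_i\lambda^i$ with $h_i\in H^0(X,(j-ia)L)$, and Proposition \ref{prop:cover} (iv).

\begin{definition}\label{def:data}
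An {\em admissible datum of level $k$} consists of
\begin{itemize}
\item[(a)] integers $\alpha\geq2$, $m$, $p_0,\dots,p_\alpha$, with $(\alpha-1)m+\sum p_l=k$ and $2b\leq p_l\leq m-2b$;
\item[(b)] a set $I\subset\{2,\dots,\alpha\}$ and, for $l\in I$, integers $\beta_l\geq1$, $\gamma_l\geq0$ and $i_l\in\{0,\dots,n\}$, with $p_l\geq b(2\beta_l+4\gamma_l+3)$;
\item[(c)] an $e$-separated set $\Sigma\subset X^\circ$, with $p_1\geq2e+b$.
\end{itemize}
\end{definition}

Given such a datum, we specialize the weights of \S\ref{S:3} to line bundles on $Y$:
\begin{equation}\label{eq:weights}
\begin{gathered}
M=mH,\qquad P_0=p_0H+\xi,\qquad P_l=p_lH\quad(l\geq1),\\
Z_l=b\beta_lH,\qquad W_l=bH+\gamma_lA_{i_l}\quad(l\in I).
\end{gathered}
\end{equation}
By \eqref{eq:D} we have $D=\xi+kH$, and $[N]$ becomes a class of codimension two on $Y$.

\begin{theorem}\label{thm:construction}
For every admissible datum of level $k$, the variety $\V_\delta(\E(k))$ is non-empty for
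$$\delta=|\Sigma|+[N_0]\cdot\cc+\sum_{l\in I}Z_l\cdot W_l\cdot\cc.$$
\end{theorem}
\begin{proof}
Over each point of $\Sigma$ mark one of the $r$ points of $Y$. Consider the tuples $\varphi$ consisting of one section for each coordinate of $\Aa$, in the line bundle given by its weight. Let $B$ be the vector space of those tuples for which $v_1$ vanishes on $\rho^{-1}(\Sigma)$, and vanishes to order at least two at the marked points. After trivializing the line bundles \eqref{eq:weights}, we view $\varphi$ locally as a map to $\Aa$.

By the inequalities in Definition \ref{def:data}, the weight of each coordinate has the form $G+jH$, with $j\geq b$ and $G$ generated by global sections on $Y^\gd$. Except for $u_0$ and the $d_l$, the bundle $G$ is generated on all of $Y$. For $v_1$ we use the sections $f^2v$, where $f$ is a separating section of $L^{\otimes e}$ and $v$ has weight $(p_1-2e)H$. In this way we obtain the following facts.
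\begin{itemize}
\item[(S1)] The restriction of $\varphi\in B$ to any two scheme-theoretic fibres over $X^\gd\setminus\Sigma$ is arbitrary.
\item[(S2)] At any set of points over a bad point at which $\lambda$ takes distinct values, the coordinates other than $u_0$ and the $d_l$ take arbitrary values, independently of the sections $u_0$ and $d_l$.
\item[(S3)] The $2$-jets of $\varphi$ at the $r$ points over a point of $\Sigma$ are subject only to the conditions imposed on $v_1$.
\end{itemize}

Put $\sigma=\Psi(\varphi)\in H^0(Y,\xi+kH)$. By Proposition \ref{prop:cover} (iv), $\sigma$ defines a section of $\E(k)$ on $X^\gd$. Since $X\setminus X^\gd$ has codimension at least two, it extends to a section $s=s_\varphi$ on $X$, which depends polynomially on $\varphi$. As $Y^\gd$ is dense, $\sigma$ is the image of $s$ under $\rho^*\E\to\xi$ on all of $Y$. Let
$$\Cc\subset(X\setminus\Sigma)\times B$$
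be the scheme defined by $s_\varphi(x)=0$. Call a subset of $X\times B$ {\em negligible} if it has codimension at least $r+2=n+1$.

\vskip5pt
\noindent{\em Step 1: bad points.}
Let $x$ be bad, with $\nu(x)=\nu$. Choose points $y_1,\dots,y_\nu$ over $x$ with distinct values of $\lambda$. If $s_\varphi(x)=0$, then $\Psi(\varphi(y_i))=0$ for all $i$. By (S2) and Proposition \ref{prop:Psi} (iii), these conditions have codimension $\nu$ in $B$. By Proposition \ref{prop:cover} (ii), the part of $\Cc$ over the bad points has codimension at least $(r-\nu+2)+\nu$. So it is negligible. In particular $V(s_\varphi)\subset X^\gd$ for general $\varphi$.

\vskip5pt
\noindent{\em Step 2: good points.}
Let $x\in X^\gd\setminus\Sigma$, with $\nu(x)=\nu$. Its fibre is a disjoint union of schemes $\operatorname{Spec}\CC[\eta]/(\eta^{m_i})$, supported at $y_1,\dots,y_\nu$, with $\sum m_i=r$. By (S1), the restrictions of $\varphi$ to them are arbitrary jets of curves in $\Aa$. We have $s_\varphi(x)=0$ if and only if all these jets lie in $\Delta$.

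Suppose that some $\varphi(y_i)$ lies in the codimension-three set where $\Delta$ is neither smooth nor a transversal union of two branches. This imposes at least $3+(\nu-1)$ conditions on $\varphi$, and $x$ varies in codimension at least $r-\nu$. So this locus is negligible. At the other points $\Delta$ has local equation $x_1=0$ or $x_1x_2=0$, and the jets of length $m_i$ lying in $\Delta$ have codimension $m_i$. Hence the part of $\Cc$ with $\nu\leq r-2$ is negligible. Two cases remain.

Let $\nu=r$. Locally $(x,\varphi)\mapsto(\varphi(y_1),\dots,\varphi(y_r))$ is a smooth map to $\Aa^r$, and $\Cc$ is the preimage of $\Delta^r$. The locus where two of the $\varphi(y_i)$ lie in $N$ is negligible. If exactly one lies in $N$, the point is of the second type of Lemma \ref{lem:fibre}. Otherwise it is of the first type.

Let $\nu=r-1$, with $m_1=2$. We show that, outside a negligible set, all points are of the first type. The locus where $\varphi(y_i)\in N$ for some $i\geq2$ is negligible, so we discard it. Near $y_1$ the map $\rho$ is the double cover $\eta^2=t$, where $t$ is a local coordinate on $X$. Write $\varphi=\varphi_0+\eta\varphi_1$, where $\varphi_0,\varphi_1$ are functions on $X$. By (S1), the function $t$, the values of $\varphi_0$ and $\varphi_1$, and the values of $\varphi$ on the other $r-2$ sheets are part of a system of local coordinates on $X\times B$. The other sheets give $r-2$ equations with independent differentials in their own variables. The remaining two equations are $\Psi_0=\Psi_1=0$, where $\Psi(\varphi_0+\eta\varphi_1)=\Psi_0+\eta\Psi_1$. Denoting by $\Psi'$ and $\Psi''$ the differential and the Hessian at $\varphi_0$, we have
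$$\Psi_0=\Psi(\varphi_0)+\tfrac t2\Psi''(\varphi_1,\varphi_1)+O(t^2),\qquad \Psi_1=\Psi'(\varphi_1)+O(t).$$
If $\Psi'\neq0$, their differentials at $t=0$ are independent, since only the second involves $d\varphi_1$. If $\varphi_0\in N$, then $\Psi''$ has rank two. The locus where moreover $\Psi''(\varphi_1,\varphi_1)=0$ has codimension $1+2+1+(r-2)$, so it is negligible. Outside it, $d\Psi_0$ is a non-zero multiple of $dt$, while $d\Psi_1\equiv\Psi''(\varphi_1,d\varphi_0)\not\equiv0$ modulo $dt$. So the differentials are again independent.

\vskip5pt
\noindent{\em Step 3: the points of $\Sigma$, and irreducibility.}
Let $x\in\Sigma$, with preimages $y_1,\dots,y_r$, of which $y_1$ is marked. Near $x$, the components of $s$ are the germs of $\sigma$ at the $y_i$. Let $\varphi$ be general. By (S3) and Proposition \ref{prop:Psi} (ii), each $\varphi(y_i)$ is a smooth point of $\Delta$, and $\sigma=\langle\Lambda,v_1\rangle$ with $\Lambda(y_i)\neq0$. Thus the first component of $s$ vanishes to order two with general quadratic part, and the other $n-2$ vanish with general linear parts. So $x$ is a node of $V(s)$.

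Over $X^\circ\setminus\Sigma$, by (S1), the variety $\Cc^{(2)}$ is flat over the space of pairs of distinct points. Its fibres are preimages of $\Delta^{2r}$ under linear surjections, so they are irreducible. Hence $\Cc^{(2)}$ is irreducible there. The part of $\Cc$ over $X\setminus X^\circ$ has codimension at least $n$, so it meets the general fibre in a finite set. By Lemma \ref{lem:fibre}, for general $\varphi$ the scheme $C=V(s)$ is an irreducible nodal curve. Each of its nodes outside $\Sigma$ lies in $X^\circ$ and has exactly one preimage $y$ with $\varphi(y)\in N$.

\vskip5pt
\noindent{\em Step 4: the number of nodes.}
Let $N_\varphi=\varphi^{-1}(N)\subset Y$, with its reduced structure, for general $\varphi$. By Step 3 it misses $\rho^{-1}(\Sigma)$. By (S1), on $Y^\gd$ it has pure codimension two, and $\varphi$ is transversal to $N$ at its generic points. By (S2), Proposition \ref{prop:Psi} (iii) and Proposition \ref{prop:cover} (iii), the set $N_\varphi\setminus Y^\gd$ has codimension at least four in $Y$. Since every component of $\varphi^{-1}(N)$ has codimension at most two, $N_\varphi$ has pure dimension $n-2$ and its class is $[N]$.

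Both $\sigma$ and $d\sigma$ vanish along $N_\varphi$, and $\sigma$ is the pull-back of the section $\tilde s$ of Lemma \ref{lem:flamini}. So, along $N_\varphi\cap Y^\gd$, the differential $d\tilde s$ is conormal to $Y^\gd\subset\Pp(\E)$. By Proposition \ref{prop:cover} (iv) it is a section $s'$ of $\K\otimes H^{\otimes(k-a)}$, a bundle of rank $n-2$.

By Lemma \ref{lem:flamini}, the zero-scheme of $s'$ is reduced and has at most one point over each node outside $\Sigma$, and no other point. Conversely, let $x\notin\Sigma$ be a node and $y\in N_\varphi$ its preimage. Since $\rho$ is \'etale at $y$ and $d\sigma(y)=0$, the quotient $\xi(y)$ annihilates the image of $ds(x)$. So $s'(y)=0$. Moreover $N_\varphi$ is smooth at $y$: by the proof of Lemma \ref{lem:fibre}, the equations of the two branches of $\Delta$ pull back to part of a coordinate system at $y$.

Finally, pull $s'$ back to the normalization of $N_\varphi$. It is defined outside codimension two, so it extends to a global section. The component of $d\tilde s$ along the fibres of $\Pp(\E)$ is $s$ itself, viewed as a section of $\K\otimes H^{\otimes k}$ on $\{\sigma=0\}$. Hence $s=\pm(\theta-\lambda)s'$, and by continuity this holds on the whole normalization. Every zero of the extended section therefore lies over $C\subset X^\gd$, so there are no new zeros. We conclude that $C$ has exactly $[N]\cdot\cc$ nodes outside $\Sigma$. Proposition \ref{prop:Psi} (i) gives the formula.
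\end{proof}

\section{Non-emptiness of $\V_\delta(\E\otimes L^{\otimes k})$}\label{S:5}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq3$, $\E$ a vector bundle of rank $n-1$ and $L$ an ample line bundle on $X$. There are constants $c$ and $k_0$ such that $\V_\delta(\E(k))\neq\emptyset$ for all $k\geq k_0$ and all integers $\delta$ with $0\leq\delta\leq p_a(k)-ck^{n-1}$.
\end{theorem}
\begin{proof}
We have to realize every geometric genus $g$ with $ck^{n-1}\leq g\leq p_a(k)$. Write $g=yQk^n$. By Proposition \ref{prop:small} and \eqref{eq:pa}, there is a constant $0<\varepsilon<1/2$ such that this is already done when $y>1-\varepsilon$ and $k\gg0$. So assume $y\leq1-\varepsilon$, and put
$$\alpha=\lceil2/y\rceil\geq3,\qquad h=k/\alpha.$$
Then $2\leq\alpha y\leq3-\varepsilon$, that is
\begin{equation}\label{eq:target}
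2Qhk^{n-1}\leq g\leq(3-\varepsilon)Qhk^{n-1}.
\end{equation}
In particular $h\geq c/(3Q)$. By choosing $c$ large we may therefore assume that $h$ exceeds any given constant. None of the constants below depends on $c$.

\vskip5pt
\noindent{\em Step 1: approximation up to $O(k^{n-1})$.}
Let $m$ be an integer with
\begin{equation}\label{eq:mrange}
\frac{k}{2\alpha}+\frac{\varepsilon h}{10}\leq m\leq\frac{k}{\alpha-1}-\frac{\varepsilon h}{10}.
\end{equation}
Choose integers $p_0,\dots,p_\alpha$ with sum $k-(\alpha-1)m$ and differing by at most one. Their mean $\bar p$ satisfies
\begin{equation}\label{eq:room}
\bar p=\frac{k-(\alpha-1)m}{\alpha+1}\geq\frac{\varepsilon h}{20},\qquad m-\bar p=\frac{2\alpha m-k}{\alpha+1}\geq\frac{\varepsilon h}{20}.
\end{equation}
So condition (a) of Definition \ref{def:data} holds for large $h$. Put $g(m)=p_a(k)-[N_0]\cdot\cc$.

In the formula of Lemma \ref{lem:Phi} (ii), the coefficients of $H\xi$ and $\xi^2$ are $O(k)$. Also $\sum p_l(m-p_l)=(\alpha+1)\bar p(m-\bar p)+O(k)$, since $\alpha\leq k$. By \eqref{eq:pa} and \eqref{eq:Hc} we get
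$$g(m)=Qk^{n-2}\,\Gamma(m)+O(k^{n-1}),$$
where
$$\Gamma(m)=3km-2m^2-\frac{(k-(\alpha-1)m)(2\alpha m-k)}{\alpha+1}.$$
On the interval $[k/(2\alpha),k/(\alpha-1)]$ we have $|\Gamma'|\leq5k$. At its endpoints, since $\alpha\geq3$,
$$\Gamma\Bigl(\frac k{2\alpha}\Bigr)\leq\frac32kh,\qquad \Gamma\Bigl(\frac k{\alpha-1}\Bigr)=\frac{3\alpha-5}{(\alpha-1)^2}k^2\geq3kh.$$
So $\Gamma\leq(2-\varepsilon/2)kh$ at the left end of \eqref{eq:mrange}, and $\Gamma\geq(3-\varepsilon/2)kh$ at the right end. Moreover $g(m+1)-g(m)=O(k^{n-1})$. Comparing with \eqref{eq:target}, we find a constant $C_1$ such that, for large $h$, the following holds:
\begin{itemize}
\item[$(*)$] for every integer $g'$ with $|g'-g|\leq\frac\varepsilon4Qhk^{n-1}$, there is an integer $m$ as in \eqref{eq:mrange} with $0\leq g(m)-g'\leq C_1k^{n-1}$.
\end{itemize}

\vskip5pt
\noindent{\em Step 2: the case $\alpha\leq2n+2$.}
Apply $(*)$ with $g'=g$, and take $I=\emptyset$. By Lemma \ref{lem:sep} there is an $e$-separated set $\Sigma\subset X^\circ$ of $g(m)-g$ points, with $e=O(k^{1-1/n})$. By \eqref{eq:room}, $p_1$ is at least a fixed positive multiple of $k$. So the datum is admissible for $k\gg0$, and Theorem \ref{thm:construction} gives a curve of geometric genus $g$.

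\vskip5pt
\noindent{\em Step 3: the case $\alpha>2n+2$.}
Put $F_i(k)=b\,H\cdot A_i\cdot\cc$ for $0\leq i\leq n$. Since $F_0-F_i=bf_i$, Lemma \ref{lem:span} gives an integer $d\geq1$ such that the polynomials $d,dk,\dots,dk^{n-2}$ are integral combinations of the $F_i$. Let $t$ be an integer with $0\leq t\leq C_1k^{n-1}$. Write $\lfloor t/d\rfloor=\sum_{j=0}^{n-2}t_jk^j$ with $0\leq t_j\leq(C_1+1)k$. We obtain
\begin{equation}\label{eq:digits}
t=t'+\sum_{i=0}^n\ell_iF_i(k),\qquad 0\leq t'<d,\quad \ell_i\in\ZZ,\quad|\ell_i|\leq C_2k,
\end{equation}
where $C_2$ is an integral constant.

Put $R=\lfloor h^{2/3}\rfloor$ and $J=\lfloor(\alpha-1)/(n+1)\rfloor-1$. Then $J\geq\alpha/(3n+3)$. So $JR\leq k$ and, for large $h$, $JR^2\geq2C_2k$. Choose disjoint subsets $I_0,\dots,I_n$ of $\{2,\dots,\alpha\}$, each with $J+1$ elements, and let $I$ be their union. For $l\in I_i$ put $i_l=i$. Put $\beta_l=1$ for one element of $I_i$, and $\beta_l=R$ for the other $J$. As the $\gamma_l$ vary in $\{0,\dots,R\}$, each sum
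$$S_i=\sum_{l\in I_i}\beta_l\gamma_l$$
takes every integral value in $[0,2C_2k]$. By \eqref{eq:weights},
$$\sum_{l\in I}Z_l\cdot W_l\cdot\cc=G+\sum_iS_iF_i(k),$$
where $G=(n+1)(1+JR)\,b^2H^2\cdot\cc=O(k^{n-1})$ depends neither on $m$ nor on the $\gamma_l$.

Now set
$$g'=g+G+C_2k\sum_iF_i(k).$$
Then $g'-g=O(k^{n-1})$, so for large $h$ we can choose $m$ as in $(*)$. Write $t=g(m)-g'$ in the form \eqref{eq:digits}. Choose the $\gamma_l$ so that $S_i=C_2k+\ell_i$, and choose an $e$-separated set $\Sigma\subset X^\circ$ of $t'$ points with $e=O(1)$. Since $\beta_l,\gamma_l\leq h^{2/3}$, by \eqref{eq:room} this datum is admissible for large $h$. The curve given by Theorem \ref{thm:construction} has geometric genus
$$g(m)-G-\sum_i(C_2k+\ell_i)F_i(k)-t'=g(m)-(g'-g)-t=g.$$
This completes the proof.
\end{proof}

Recall from \cite{D} that $X$ is {\em algebraically hyperbolic} if there is $\epsilon>0$ such that $2g(C)-2\geq\epsilon\,L\cdot C$ for every integral curve $C\subset X$, where $g(C)$ is the geometric genus.

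\begin{coroll}\label{cor:max}
Let $\delta_{\max}(k)$ be the largest $\delta$ such that $\V_\delta(\E(k))\neq\emptyset$. Then
$$\delta_{\max}(k)=p_a(k)-O(k^{n-1}),\qquad \lim_{k\to\infty}\frac{\delta_{\max}(k)}{h^0(\E(k))}=\frac{n!}{2}.$$
If $X$ is algebraically hyperbolic, or if it has a non-constant morphism to a smooth curve of genus at least two, then $p_a(k)-\delta_{\max}(k)\geq c'k^{n-1}$ for some $c'>0$ and all $k\gg0$.
\end{coroll}
\begin{proof}
The first part follows from Theorem \ref{thm:main}, from \eqref{eq:pa} and from the inequality $\delta\leq p_a(k)$. The hyperbolic case follows from $L\cdot V(s)=L^nk^{n-1}+O(k^{n-2})$. If $f:X\to T$ is a non-constant morphism with $g(T)\geq2$, then $f^*K_T\cdot L^{n-1}>0$. So for $k\gg0$ the curve $C=V(s)$ dominates $T$, and by the Riemann--Hurwitz formula
$$2g(C)-2\geq f^*K_T\cdot C=(f^*K_T\cdot L^{n-1})\,k^{n-1}+O(k^{n-2}).\qedhere$$
\end{proof}

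\begin{remark}
For $h^0(\E(k))\leq\delta\leq p_a(k)-ck^{n-1}$, the variety $\V_\delta(\E(k))$ is non-empty although its expected dimension is negative. On a threefold, this is asymptotically the range $\frac13L^3k^3\leq\delta\leq L^3k^3$. Thus in Proposition 2.10 of \cite{F1} the value $-1$ of the expected dimension does not reflect emptiness, for any choice of $X$ and $\E$, once the bundle is sufficiently twisted.
\end{remark}

\section{Rational nodal complete intersections in $\Pp^3$}\label{S:6}

For split bundles on $\Pp^3$ the maximal number of nodes is exactly the arithmetic genus. We obtain the curves as intersections of two cones. The use of functions with few critical values to produce many nodes is due to Chmutov \cite{Chm} in the case of hypersurfaces. The rationality of suitable fibre products of Latt\`es maps is well known (see e.g.\ \cite{LS}).

\begin{theorem}\label{thm:rational}
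For all $d_1,d_2\geq1$ there is an irreducible, rational, nodal complete intersection curve of type $(d_1,d_2)$ in $\Pp^3$. Equivalently, $\V_\delta(\Oc_{\Pp^3}(d_1)\oplus\Oc_{\Pp^3}(d_2))\neq\emptyset$ for $\delta=\frac12d_1d_2(d_1+d_2-4)+1$.
\end{theorem}
\begin{proof}
Consider the lattices
$$\Omega=\ZZ+\ZZ\sqrt{-1},\qquad\Omega_1=d_1\ZZ+\ZZ\sqrt{-1},\qquad\Omega_2=\ZZ+d_2\ZZ\sqrt{-1}.$$
The natural maps $f_i:(\CC/\Omega_i)/\!\pm\,\to(\CC/\Omega)/\pm$ are morphisms $\Pp^1\to\Pp^1$ of degree $d_i$, with all ramification indices at most two. Their fibre product $F$ is therefore smooth, except where both maps ramify; there it has local equation $s_1^2=s_2^2$, which is a node.

The natural map $(\CC/(\Omega_1\cap\Omega_2))/\!\pm\,\to F$ is onto. Indeed $\Omega=\Omega_1+\Omega_2$, and if $z_1=\pm z_2+\omega_1+\omega_2$ with $\omega_i\in\Omega_i$, then $z_1-\omega_1$ maps to $([z_1],[z_2])$. So $F$ is irreducible and rational.

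Let $\zeta_i$ be a general section of $f_i^*\Oc(1)=\Oc(d_i)$. The pair $(f_i,\zeta_i)$ maps $\Pp^1$ to the total space of $\Oc(1)$, which is $\Pp^2\setminus\{(0:0:1)\}$. Let $\Gamma_i$ be the image. Since $\Oc(d_i)$ is very ample, this map is an immersion, and it is injective on any prescribed finite set of fibres of $f_i$. We include among these the fibres over all the branch points of $f_1$ and $f_2$.

Over the other points, consider the smooth curve of pairs $p\neq p'$ with $f_i(p)=f_i(p')$. On it $\zeta_i(p)-\zeta_i(p')$ moves in a linear system without base points, so its zeros are simple. Thus any two branches of $\Gamma_i$ meet transversally. There are no triple points: if $d_i\geq3$, a triple point imposes two conditions on $\zeta_i$, while the triples of points in a fibre depend on one parameter. So $\Gamma_i$ is a nodal plane curve of degree $d_i$. Choosing $\zeta_2$ after $\zeta_1$, we can also arrange that the nodes of $\Gamma_1$ and those of $\Gamma_2$ lie over disjoint subsets of $\Pp^1$.

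Let $G_i$ be the equation of $\Gamma_i$, which is monic in the last variable, and let
$$C=\{G_1(x_0,x_1,x_2)=G_2(x_0,x_1,x_3)=0\}\subset\Pp^3.$$
This scheme misses the line $x_0=x_1=0$, so $C=\Gamma_1\times_{\Pp^1}\Gamma_2$. Over a point of $\Pp^1$ lying under a node of one factor, the other factor is \'etale, so $C$ has only nodes there. Over all other points $C$ is isomorphic to $F$. Hence $C$ is irreducible, rational and nodal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} E. Ballico, L. Chiantini, {\em A look into the Severi varieties of curves in higher codimension}, Collect. Math. {\bf 49} (1998), 191--201.

\bibitem{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, {\em Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. {\bf 398} (1989), 169--179.

\bibitem{Ch} L. Chiantini, {\em Interpolation in higher codimension}, Boll. Unione Mat. Ital. (2025), doi:10.1007/s40574-025-00466-7.

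\bibitem{CC} L. Chiantini, C. Ciliberto, {\em On the Severi varieties of surfaces in $\Pp^3$}, J. Algebraic Geom. {\bf 8} (1999), 67--83.

\bibitem{Chm} S. V. Chmutov, {\em Examples of projective surfaces with many singularities}, J. Algebraic Geom. {\bf 1} (1992), 191--196.

\bibitem{CFZ} C. Ciliberto, F. Flamini, M. Zaidenberg, {\em Gaps for geometric genera}, arXiv:1601.07082.

\bibitem{CG} C. Ciliberto, C. Galati, {\em Limits of nodal surfaces and applications}, arXiv:2406.12365.

\bibitem{D} J.-P. Demailly, {\em Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{F1} F. Flamini, {\em Families of nodal curves on projective threefolds and their regularity via postulation of nodes}, arXiv:math/0202022.

\bibitem{F2} F. Flamini, {\em Equivalence of families of singular schemes on threefolds and on ruled fourfolds}, arXiv:math/0303308.

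\bibitem{LS} M. Larsen, Y. Shi, {\em Genus zero tensor products}, arXiv:2507.18335.

\bibitem{Sch} R. L. E. Schwarzenberger, {\em Vector bundles on the projective plane}, Proc. London Math. Soc. (3) {\bf 11} (1961), 623--640.

\bibitem{Sev} F. Severi, {\em Vorlesungen \"uber algebraische Geometrie}, Teubner, Leipzig, 1921, Anhang F.

\end{thebibliography}

\end{document}
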